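\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Optimal bounds on particle creation in a toroidal universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many particles an expanding three-torus universe can create. For a conformally coupled scalar of any mass $m$, on any flat torus and for any expansion obeying the null energy condition, we bound every Bogoliubov coefficient in closed form. The bound is strictly stronger than that of Visser and is the exact optimum for the zero mode. The nonzero modes hold at most a constant times $m\int\min(H,m)^2\,dV$ pairs, where $H$ is the Hubble rate and $V$ is the volume. For heavy fields we find the exact maximum of the total number on every torus. The discrete modes can all be driven in resonance at once, and the optimal constant exceeds that of infinite space by the factor $12\,\Gamma(3/4)^4/\pi^2\simeq2.74$.
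\end{abstract}

\maketitle

\section{Introduction}

The universe is spatially flat to good accuracy, but flatness does not fix its topology. The three-torus is the simplest compact possibility. It has been proposed as a starting point for inflation \cite{ZS,Linde}, its Casimir energies can drive the earliest expansion \cite{FW,Fornal26}, and its quantum signatures are under active study \cite{Negro1,Negro2}.

Any expansion creates particles \cite{Parker,MMS} (see \cite{KL} for a review). For a torus the effect was computed by Fornal \cite{Fornal}, using one shape, one expansion history and three masses. He found that creation ends at $t\approx1/m$, that the zero mode depends strongly on the initial time, and that the created energy stays negligible. Massive zero modes were examined further in \cite{TL}. In infinite space the usual estimate is a density of order $m^3$ at the time when $H=m$ \cite{KL17}. These calculations assume a particular history, although the history before nucleosynthesis is unknown.

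Results valid for all histories are scarce. Parker derived upper limits on the present creation rate \cite{Parker}, and Ageeva and Stepanov recently obtained lower bounds for gravitons in a bounce \cite{AS}. The standard rigorous upper bounds are those of Visser \cite{Visser} and of Boonserm and Visser \cite{BV}, with refinements involving further trial functions \cite{BV2}. For a growing frequency the bounds of \cite{Visser,BV} give at best the value for an instantaneous expansion. That value ignores the expansion rate. It permits a number density of order $m^3$ even today, together with an infinite energy density.

In this paper we assume only that $H$ does not increase, which is the null energy condition. We first derive an optimal inequality for the Bogoliubov coefficient, equation (\ref{main}). We use it to bound the total number and energy for all masses, shapes and histories, equations (\ref{Nbound}) and (\ref{rhobound}). Next, we solve the extremal problem for heavy fields, on a torus in (\ref{torusmax}) and in infinite space in (\ref{flatmax}), and show that the answers differ. We then solve it for the zero mode at all masses, equation (\ref{zero}). Finally, we apply the results to the history of \cite{Fornal}. The conclusion of that work holds for its two lighter masses but fails for the heaviest.

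\section{Three-torus metric}

We consider the spacetime
\be
ds^2=-dt^2+a(t)^2\,d\vec y^{\,2},\qquad \vec y\in\mathbb R^3/\Lambda ,
\ee
where $\Lambda$ is any fixed lattice of unit covolume. The volume is $V=a^3$. Comoving momenta run over the lattice $K=2\pi\Lambda^*$, and we write $k$ both for a momentum and for its length.

The shape enters our estimates through the number
\be
\sigma=\sup_{R>0}\ \frac{6\pi^2}{R^3}\ \#\{k\in K:\ 0<k\le R\}.
\ee
A nonincreasing function $f\ge0$ is a superposition of step functions, so
\be\label{sum}
{\sum_k}' f(k)\le\frac{\sigma}{2\pi^2}\int_0^\infty k^2f(k)\,dk ,
\ee
where the prime omits $k=0$. Let $k_1$ be the shortest nonzero length in $K$ and $d$ its covering radius. The Voronoi cells of the points with $k\le R$ lie in a ball of radius $R+d$, which gives $\sigma\le(1+d/k_1)^3$. For the face-centered cubic torus of \cite{FW,Fornal}, $K$ is body-centered cubic. Then $d/k_1=\sqrt{5/12}$ and $\sigma<4.5$.

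\section{Particle production}

Consider a conformally coupled complex scalar of mass $m>0$. The mode $k$ has conformal frequency $\omega=(k^2+m^2a^2)^{1/2}$ and energy $E=\omega/a$. We take $H=\dot a/a$ to be positive and piecewise continuously differentiable, with finitely many jumps. A subscript $0$ on $a$, $V$, $H$ or $\omega$ refers to the initial time $t_0$.

As in \cite{MMS,Fornal}, particles are defined by diagonalizing the Hamiltonian at each instant, and the state at $t_0$ is the vacuum. With $s=\ln\omega$ and $\theta=2\int_{t_0}^tE\,dt'$, the Bogoliubov coefficients obey
\be\label{bog}
\frac{d\beta}{ds}=\frac{\alpha}{2}\,e^{-i\theta},\qquad
\frac{d\alpha}{ds}=\frac{\beta}{2}\,e^{i\theta},\qquad
\alpha(t_0)=1,\quad\beta(t_0)=0 .
\ee
We write $|\alpha|=\cosh r$ and $|\beta|=\sinh r$. The number of pairs and their energy density are
\be
N=\sum_kN_k,\qquad \rho=\frac2V\sum_kE_kN_k,\qquad N_k=|\beta_k|^2 .
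\ee
This normal-ordered $\rho$ does not include the Casimir energy. Two quantities will control a mode,
\be\label{gamma}
\ell=\ln\frac{\omega}{\omega_0},\qquad
\gamma=\frac{ds}{d\theta}=\frac{Hg}{2m},\qquad\text{where}\quad g=\frac{m^3}{E^3}.
\ee

For a constant $c$ with $|c|=1$, the combination $\zeta=c\alpha+c^*\beta^*$ satisfies $d\zeta/ds=\frac12e^{i\theta}\zeta^*$. Setting $I=|\zeta|^2$ and $\varphi=\theta-2\arg\zeta$ gives equations of Pr\"ufer type,
\be\label{prufer}
\frac{d\ln I}{ds}=\cos\varphi,\qquad \frac{d\varphi}{ds}=\frac1\gamma-\sin\varphi .
\ee
The real-linear map $c\mapsto\zeta$ has singular values $e^{\pm r}$. Hence $2r$ is the largest value of $\ln I(t)$ over all initial angles. These maps compose, so if $r(t_1,t_2)$ denotes the value obtained by starting from the vacuum at $t_1$, then
\be\label{triangle}
|r(t_2)-r(t_1)|\le r(t_1,t_2).
\ee

The inequality $\cos\varphi\le1$ gives Visser's bound \cite{Visser},
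\be\label{visser}
|\beta|\le\sinh(\ell/2).
\ee
The more general bound of \cite{BV} is $2r\le\int d\eta\,[\Omega'^2+(\Omega^2-\omega^2)^2]^{1/2}/\Omega$. Here $\eta$ is conformal time and $\Omega>0$ is a trial function equal to $\omega$ at both ends. The integrand is at least $|\Omega'/\Omega|$, so no choice of $\Omega$ improves on (\ref{visser}).

To do better we use the fact that $\varphi$ must rotate. Let $Q$ be any number such that
\be\label{Qdef}
Q\ge\gamma(t_0)+\int_{t_0}^t(d\gamma)_+ ,
\ee
where the integral adds up all increases of $\gamma$. Choose $\varphi_1\in(0,\pi/2]$ with $Q\sin\varphi_1<1$ and put $\lambda=\cos\varphi_1$. For $0<\gamma\le Q$ and $|y|\le1$ define
\be
w(v)=\max\Big(0,\,1-\frac{\lambda}{\sqrt{1-v^2}}\Big),\qquad
\Phi(y,\gamma)=\int_y^1\frac{\gamma\,w(v)}{1-\gamma v}\,dv,\qquad
C(\gamma)=\Phi(-1,\gamma),
\ee
with $w\equiv1$ if $\lambda=0$. The function $w$ vanishes for $|v|>\sin\varphi_1$, so the denominator is positive on its support. Since $\partial_\gamma\Phi=\int_y^1w\,(1-\gamma v)^{-2}dv$, we have
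\be
0\le\Phi\le C(\gamma),\qquad 0\le\partial_\gamma\Phi\le C'(\gamma).
\ee
Because $w$ is even, $C'$ is increasing.

Now follow $F=\ln I-\lambda\ln(\omega/\omega_0)+\Phi(\sin\varphi,\gamma)$ along a solution of (\ref{prufer}). We have $d(\sin\varphi)/ds=\cos\varphi\,(1-\gamma\sin\varphi)/\gamma$, so the denominator in $\Phi$ cancels and
\be
dF=\big\{[1-w(\sin\varphi)]\cos\varphi-\lambda\big\}\,ds+\partial_\gamma\Phi\,d\gamma .
\ee
The expression in braces is never positive, because $[1-w(\sin\varphi)]\,|\cos\varphi|=\min(|\cos\varphi|,\lambda)$. Let $q(t)$ be the right-hand side of (\ref{Qdef}). Then $\gamma\le q\le Q$, and
\be
dF\le C'(\gamma)\,(d\gamma)_+\le dC(q).
\ee
This remains true across jumps of $\gamma$, since $C$ is convex. We integrate, and use $\Phi\ge0$ at time $t$ and $\Phi\le C(q(t_0))$ at time $t_0$. The result is $2r\le\lambda\ell+C(Q)$. Substituting $v=\sin\varphi$ in $C(Q)$ turns this into
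\be\label{dual}
2r\le2\artanh(Q\sin\varphi_1)+\lambda\,(\ell-T),\qquad
T=\int_{-\varphi_1}^{\varphi_1}\frac{Q\,d\varphi}{1-Q\sin\varphi}.
\ee

It remains to choose $\varphi_1$. For $Q<1$ let $\mu=(Q^{-2}-1)^{1/2}$, so that $\tan(\mu T/2)=Q\mu\tan\varphi_1$. If $\mu\ell\le\pi$ we choose $\varphi_1$ with $T=\ell$. Otherwise we choose $\varphi_1=\pi/2$, so that $\lambda=0$. For $Q>1$ let $\nu=(1-Q^{-2})^{1/2}$, so that $\tanh(\nu T/2)=Q\nu\tan\varphi_1$. For $Q=1$ we have $T=2\tan\varphi_1$. In these two cases $T=\ell$ can always be arranged. Using
\[
\sinh\artanh(Q\sin\varphi_1)=\frac{Q\tan\varphi_1}{[1+(1-Q^2)\tan^2\varphi_1]^{1/2}},
\]
we arrive at our basic inequality,
\be\label{main}
|\beta|\le S(Q,\ell)=
\begin{cases}
\nu^{-1}\sinh(\nu\ell/2), & Q>1,\\[2pt]
\ell/2, & Q=1,\\[2pt]
\mu^{-1}\sin\!\big[\tfrac12\min(\mu\ell,\pi)\big], & Q<1 .
\end{cases}
\ee
It is strictly stronger than (\ref{visser}) for every finite $Q$ and every $\ell>0$. In particular,
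\be\label{tanh}
|\beta/\alpha|=\tanh r\le Q .
\ee

No better bound in terms of $Q$ and $\ell$ exists. If $\gamma\equiv Q$, the solution of (\ref{prufer}) that starts at $-\varphi_1$ reaches $\varphi_1$ after an interval $T$ in $s$, with $\ln I=2\artanh(Q\sin\varphi_1)$. This gives equality in (\ref{main}) whenever $T=\ell$. In the remaining case, $\mu\ell>\pi$, keep $\gamma=Q$ for an interval $\pi/\mu$ and then lower it to a constant $\delta$. By (\ref{triangle}) and (\ref{tanh}) the second stage changes $r$ by at most $\artanh\delta$, so the bound is approached as $\delta\to0$.

The argument was suggested by a geometric picture (see \cite{BL} for related descriptions of oscillators). The state traces a curve of length $\ell$ and curvature $1/\gamma$ in the hyperbolic plane, and $2r$ is its chord. For decreasing $\gamma$, inequality (\ref{tanh}) expresses the classical Tait--Kneser nesting of osculating circles \cite{GTT}.

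\section{Evolution of the three-torus universe}

In a flat universe $\dot H=-(\rho_{\rm tot}+p_{\rm tot})/(2M_p^2)$, where $M_p$ is the reduced Planck mass. The null energy condition therefore says that $H$ is nonincreasing, and we call such a history \emph{admissible}. Casimir domination, inflation, and reheating with any number of inflaton oscillations are all included. Back-reaction need not be neglected, as long as the total source obeys the condition.

We regard $H$ as a function of $a$ and set $H=H_0$ for $a<a_0$. For $k\ne0$ the function $g_k(a)$ increases from $0$ toward $1$, while $g_0\equiv1$. For an admissible history $(d\gamma)_+\le H\,dg/(2m)$. We may therefore take $Q=Q_k$ in (\ref{main}), where
\be\label{Qk}
Q_k=\frac1{2m}\int_0^aH\,dg_k
=\frac1{2m}\Big[H(t)\,g_k(t)+\int_{t_0}^tg_k\,|dH|\Big]
\le\frac{m^2H_0}{2E_k^3}.
\ee
For the zero mode the second form applies and gives $Q_0=H_0/(2m)$.

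A first consequence is a precise version of the statement that creation ends at $t\approx1/m$. If $H(t_1)<2m$, then (\ref{triangle}) and (\ref{tanh}) give
\be\label{freeze}
|r_k(t)-r_k(t_1)|\le\artanh\frac{H(t_1)}{2m}
\ee
for every mode and all $t>t_1$, whatever the later admissible evolution.

\section{Analytical results for nonzero modes}

We now sum over the modes for an arbitrary admissible history. Define
\be
h=\min(H/m,1),\qquad \langle h^2\rangle=\frac1V\int_0^Vh^2\,dV',\qquad A=\arsinh(H_0/m).
\ee
We split the evolution at the size $a_*$ where $H$ falls below $m$, taking $a_*=a$ if this has not yet happened. Put $M=ma_*$. If $H_0<m$ there is no first stage, and we put $M=0$. In all cases
\be\label{M}
M^3\le m^3a^3\langle h^2\rangle,\qquad M^4\le m^4a^4\langle h^2\rangle .
\ee

At the end of the first stage, (\ref{visser}) and $\omega_0\ge k$ give $N_k\le(\omega_*-k)^2/(4k\omega_*)$, where $\omega_*=(k^2+M^2)^{1/2}$. For $k>k_c=a_*H_0$, equation (\ref{Qk}) gives $Q_k\le M^2k_c/(2k^3)\le\frac12$, so there also $N_k\le M^4k_c^2/(3k^6)$. Let $b_k^2$ be the smaller of the applicable bounds, with $b_k=0$ if $M=0$. Then $kb_k^2$ is nonincreasing in $k$. The substitution $k=M\sinh x$ yields
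\begin{align}
\int_0^\infty k^2b_k^2\,dk&\le\frac{M^3}4\int_0^\infty e^{-2x}\sinh x\,dx=\frac{M^3}{12},\label{b2}\\
\int_0^\infty k^3b_k^2\,dk&\le\frac{M^4}{16}\int_0^A(1-e^{-2x})^2dx+\frac{M^4}6\le M^4\Big(\frac A{16}+\frac16\Big).\label{b3}
\end{align}

For the second stage we may take $Q=u_k/2$, where $u_k=\int_0^ah\,dg_k\le1$. This stage increases $r$ by at most $R=\artanh(u_k/2)$, for which $e^R\le\sqrt3$ and $\sinh R\le u_k/\sqrt3$. Since $\sinh(x+R)\le e^R\sinh x+\sinh R$, we obtain
\be\label{major}
|\beta_k|\le\sqrt3\,b_k+\frac{u_k}{\sqrt3}.
\ee

Let $G(x)=(1+x^2)^{-3/2}$, and set $h=0$ beyond the current size. Then $u_k=\int_0^\infty h\big(k/(mx)\big)\,|G'(x)|\,dx$, and Minkowski's integral inequality gives
\be\label{mink}
\int_0^\infty k^ju_k^2\,dk\le c_j^2\,m^{j+1}\int_0^aa'^jh^2\,da',\qquad
c_j=\int_0^\infty x^{(j+1)/2}|G'(x)|\,dx .
\ee
These are beta integrals,
\be
c_2=\frac{3\,\Gamma(3/4)^2}{2\sqrt\pi}=1.2708\ldots,\qquad c_3=2 .
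\ee

The right-hand side of (\ref{major}) is nonincreasing in $k$, even after multiplication by $\sqrt{\omega_k(a)}$. For the first term this holds because $\omega_k/k$ and $kb_k^2$ are nonincreasing. For the second, integration by parts writes $u_k$ as a positive superposition of the functions $g_k(a')$ with $a'\le a$, and each $\sqrt{\omega_k(a)}\,g_k(a')$ decreases with $k$. We may therefore apply (\ref{sum}) to both the number and the energy.

For the number, (\ref{M}), (\ref{b2}), (\ref{mink}) and the triangle inequality give the coefficient
\[
\Big(\frac1{\pi\sqrt8}+\frac{c_2}{\pi\sqrt{18}}\Big)^2=0.0432\ldots<\frac1{23}.
\]
The number of pairs in the nonzero modes thus obeys
\be\label{Nbound}
N'\le\frac{\sigma}{23}\;m\int_0^V\min(H,m)^2\,dV' .
\ee

For the energy we use $\omega_k\le ma+k$ under the integral. The first part was just estimated. By (\ref{b3}) and (\ref{mink}), the second involves
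\[
\int_0^\infty k^3\Big(6b_k^2+\frac23u_k^2\Big)dk\le m^4a^4\langle h^2\rangle\Big(\frac{3A}8+\frac{17}9\Big).
\]
Since $\frac2{23}+\frac{17}{9\pi^2}<\frac7{25}$ and $\frac3{8\pi^2}<\frac1{25}$, we find
\be\label{rhobound}
\rho'\le\sigma\,\frac{7+A}{25}\;m^4\langle h^2\rangle .
\ee
Both bounds hold at all times. In infinite space they hold with $\sigma=1$, with $N'$ counted per unit comoving volume.

The coefficient in (\ref{Nbound}) cannot be lowered below $1/(24\pi^2)$. Indeed, for $H\to\infty$ at fixed $a_0$ and $a$ we have $\theta\to0$, and (\ref{visser}) is saturated. For $a_0\to0$ and $ma\gg1$, the integral in (\ref{b2}) then gives $N'\simeq m^3V/(24\pi^2)$.

\section{Maximal production of heavy particles}

For heavy fields the extremal problem can be solved exactly. Fix $m$, two sizes $a_0<a_1$, and a positive, continuous, nonincreasing function $\bar H(a)$. Let $\mathcal N(\epsilon)$ be the supremum of $N$ at $a=a_1$ over all admissible histories with $H(a)\le\epsilon\bar H(a)$. We are interested in the limit $\epsilon\to0$. Let $\bar Q_k$ be (\ref{Qk}) evaluated for $\bar H$ at $a_1$, and let $\bar\gamma_k=\bar H(a_0)g_k(a_0)/(2m)$. Then $Q_k\le\epsilon\bar Q_k$ and $\bar Q_k=O(k^{-3})$. By (\ref{tanh}), $N_k\le2\epsilon^2\bar Q_k^2$ for small $\epsilon$, which controls the tails of all sums and integrals below.

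The ratio $z=\beta/\alpha$ satisfies $2\,dz/ds=e^{-i\theta}-z^2e^{i\theta}$, and $|z|=O(\epsilon)$ by (\ref{tanh}). Hence $2z=\int\gamma e^{-i\theta}d\theta+O(\epsilon^2)$. We integrate by parts and use $2m\,d\gamma=g\,dH+H\,dg$. The term with $dg$ involves
\[
\int e^{-i\theta}H\,dg=\frac1{2m}\int e^{-i\theta}H^2g\frac{dg}{ds}\,d\theta,\qquad
g\frac{dg}{ds}=3g^{4/3}(1-g^{2/3}).
\]
Both $H$ and $g$ are monotonic, so the factor multiplying $e^{-i\theta}$ has size and total variation $O(\epsilon^2)$. A second integration by parts shows that this term is $O(\epsilon^2)$. Let $\tilde H$ be $H(t)$ extended by zero before $t_0$ and after the final time. Then, uniformly in $k$ and in the history,
\be\label{steps}
z_k=\frac1{4im}\int g_k\,e^{-i\theta_k}\,d\tilde H+O(\epsilon^2).
\ee
By (\ref{Qk}), $\int g_k\,|d\tilde H|=2m\,[\gamma_k(t_0)+Q_k]$. This gives the upper bound
\be\label{upper}
|z_k|\le\frac\epsilon2\,(\bar\gamma_k+\bar Q_k)+O(\epsilon^2).
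\ee

On a torus a single history can saturate (\ref{upper}) for any finite set $\mathcal F$ of modes. The functions $(k^2+m^2a^2)^{1/2}$ with distinct lengths $k$ are linearly independent, because their branch points in $a$ are distinct. Any nontrivial integer relation among them therefore holds only at isolated values of $a>0$. It follows that the distinct energies in $\mathcal F$ are rationally independent at all but countably many sizes.

Choose such sizes $a_0<d_1<\dots<d_J<a_1$ and put $d_0=a_0$. Consider the staircase with $H=\epsilon\bar H(d_j)$ on $(d_{j-1},d_j)$ and $H=\epsilon^2$ after $d_J$. We move the $j$th drop from $d_j$ to $d_j-\epsilon x$, with $x\ge0$. The history stays admissible and below $\epsilon\bar H$, while the phases at this drop shift by
\be
\Delta\theta_k=-\frac{2E_k(d_j)}{d_j\bar H(d_j)}\,x+O(\epsilon x^2).
\ee
By Kronecker's theorem \cite{HW}, a linear flow with rationally independent frequencies is dense in the torus of phases. Given $\delta>0$, there is thus an $X$, independent of $\epsilon$ and of the starting phases, with the following property for small $\epsilon$. Some $x\in[0,X]$ brings every $\theta_k$, $k\in\mathcal F$, within $\delta$ of $\pi$ modulo $2\pi$.

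We tune the drops one after another. Each of them then contributes to (\ref{steps}) almost in phase with the upward jump of $\tilde H$ at $t_0$. With the convention $\bar H(d_{J+1})=0$,
\[
\liminf_{\epsilon\to0}\frac{4m|z_k|}\epsilon\ge\cos\delta\,\Big\{\bar H(d_1)g_k(a_0)+\sum_{j=1}^Jg_k(d_j)\big[\bar H(d_j)-\bar H(d_{j+1})\big]\Big\}.
\]
As the partition is refined, the expression in braces tends to $2m(\bar\gamma_k+\bar Q_k)$. Letting $\delta\to0$ and enlarging $\mathcal F$, we conclude that on every flat three-torus
\be\label{torusmax}
\lim_{\epsilon\to0}\frac{\mathcal N(\epsilon)}{\epsilon^2}=\frac14\sum_{k\in K}(\bar\gamma_k+\bar Q_k)^2 .
\ee
In particular, the bound $\sum_kQ_k^2$ that follows from (\ref{tanh}) in this limit is within a factor of four of the optimum, for every shape and every $\bar H$.

In infinite space the drops cannot be aligned in this way. Let $\mathcal N_\infty(\epsilon)$ be the same supremum per unit comoving volume. Up to an arbitrarily small error we may restrict $k$ to a shell $0<k_-\le k\le k_+$. Equation (\ref{steps}) then gives
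\be
N=\frac1{16m^2}\iint\mathcal K(t,t')\,d\tilde H(t)\,d\tilde H(t')+O(\epsilon^3),\qquad
\mathcal K=\int_{\rm shell}\frac{d^3k}{(2\pi)^3}\,g_k(t)g_k(t')\,e^{i[\theta_k(t')-\theta_k(t)]}.
\ee
Let $V\le V'$ be the volumes at the two times. If $V'>(1+\delta)V$, the derivative of the phase with respect to $k$ has magnitude $2\int(k/\omega)\,da/(a^2H)$. This increases with $k$ and is at least a constant times $1/\epsilon$. Van der Corput's lemma \cite{Stein} then gives $\mathcal K=O(\epsilon)$, uniformly in the history.

If instead $V'\le(1+\delta)V$, we use $\int d^3k\,g_k^2/(2\pi)^3=m^3V/(32\pi)$ and the Cauchy--Schwarz inequality. They give $|\mathcal K|\le(1+\delta)\,m^3\min(V,V')/(32\pi)$. The total weight of $|d\tilde H|$ at volumes above $W$ is $2H_0$ for $W<V_0$ and $H(W)$ for $V_0<W<V_1=a_1^3$. Therefore
\[
\iint\min(V,V')\,|d\tilde H|\,|d\tilde H|=3V_0H_0^2+\int_0^{V_1}H^2\,dV .
\]
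Letting $\delta\to0$, we obtain
\be\label{flatmax}
\limsup_{\epsilon\to0}\frac{\mathcal N_\infty(\epsilon)}{\epsilon^2}\le\frac m{512\pi}\Big[\int_0^{V_1}\bar H^2\,dV+3V_0\bar H(a_0)^2\Big].
\ee
The coefficient is optimal. For constant $H$, equation (\ref{steps}) gives $N\simeq mH^2(V_0+V_1)/(512\pi)$, which saturates (\ref{flatmax}) as $V_1/V_0\to\infty$. This value is the usual leading adiabatic term of the instantaneous particle number. What (\ref{flatmax}) adds is that no admissible history has a larger coefficient.

To compare the two topologies we take the matter-like envelope $\bar H\propto a^{-3/2}$. We let $ma_0\to\infty$, which turns (\ref{torusmax}) into an integral, and then let $a_1/a_0\to\infty$. The integral $\int\bar H^2dV$ grows logarithmically, so $\bar\gamma_k$ and the last term of (\ref{flatmax}) become negligible. For $ma_0\le k\le ma_1$,
\[
2m\bar Q_k\ge\bar H(k/m)\int_{k/ma_1}^{k/ma_0}x^{3/2}|G'(x)|\,dx ,
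\]
and the last integral tends to $c_2$ away from the ends of this range. Inequality (\ref{mink}), applied to $\bar H$ with $j=2$, is thus asymptotically an equality. The ratio of (\ref{torusmax}) to $m\int\bar H^2dV$ tends to
\be\label{gap}
\frac{c_2^2}{96\pi^2}=\frac{12\,\Gamma(3/4)^4}{\pi^2}\cdot\frac1{512\pi}\simeq\frac{2.74}{512\pi}.
\ee
By (\ref{mink}), no other envelope gives a larger coefficient on a large torus, once the initial term is negligible. The limits of large mass and large volume therefore do not commute. We stress that the histories attaining (\ref{gap}) are finely tuned, and that they require ever smaller $\epsilon$ as the number of modes grows.

The same recurrence shows that the energy condition cannot be dropped. Suppose we require only $0\le H\le H_0$, with $H_0$ arbitrarily small. We alternate short stretches of expansion with static pauses, placed at sizes where the distinct energies in $\mathcal F$ are rationally independent. During a pause $I$ is constant and $\varphi_k$ advances at the rate $2E_k$. All the angles can thus be brought within $\delta$ of zero, and they stay within $2\delta$ of zero during a short enough stretch. Equation (\ref{prufer}) then gives $2r_k\ge\ell_k\cos2\delta$ for all $k\in\mathcal F$. The supremum of $N$ is therefore the full instantaneous value $\sum_k\sinh^2(\ell_k/2)$. The supremum of $\rho$ is infinite, because $\omega_k\sinh^2(\ell_k/2)$ decreases only as $k^{-3}$.

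\section{Zero mode}

For $k=0$ we have $\gamma=H/(2m)$ and $\ell=\ln(a/a_0)$. The histories that saturate (\ref{main}) are then admissible: they are de Sitter expansion, followed if necessary by a drop in $H$. The extremal problem is thus solved for every mass, every initial Hubble rate and every amount of expansion,
\be\label{zero}
\sup_{\rm admissible}N_{0}=S\Big(\frac{H_0}{2m},\,\ln\frac a{a_0}\Big)^2 ,
\ee
where $N_0$ is the number of pairs in the zero mode.

There is a sharp threshold at $H_0=2m$. Below it, $N_0\le H_0^2/(4m^2-H_0^2)$ at all times. At the threshold the maximum is $\frac14\ln^2(a/a_0)$. Above it the maximum grows as $(a/a_0)^\nu/(4\nu^2)$, with $\nu=(1-4m^2/H_0^2)^{1/2}$.

For a given history with $H_0\ge m$, equations (\ref{visser}) and (\ref{freeze}) give $r\le\frac12\ln(3a_*/a_0)$, so
\be\label{zero2}
N_0\le\frac{3a_*}{4a_0}
\ee
at all times. The sensitivity to the initial time found in \cite{Fornal} can therefore never be stronger than $1/a_0$.

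If $H\to0$, equation (\ref{freeze}) shows that $N_0$ converges. The work done by the mode between two late times is $\int p\,dV=-2m\,\Delta N_0$, which tends to zero. The zero mode therefore ends up as dust on average, and it cannot keep the radiation-like pressure reported in \cite{Fornal}.

The zero mode of a minimally coupled field has the same action with $a$ replaced by $a^3$. Its exact maximum is therefore $S\big(3H_0/2m,\,3\ln(a/a_0)\big)^2$. For light fields this grows nearly as $(a/a_0)^3$ rather than as $a/a_0$, so the zero mode depends strongly on the curvature coupling.

\section{Benchmark universe}

We finally consider the history in table I of \cite{Fornal}, up to the end of the radiation era. It starts with $H_0\simeq6\times10^{18}$ GeV and inflates at $H\simeq7\times10^{10}$ GeV. The radiation era begins at $H\simeq5\times10^8$ GeV. After a further expansion by a factor of $5\times10^{22}$, it ends at $\rho_{\rm tot}\simeq5\times10^{-37}\ {\rm GeV}^4$.

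If $H$ passes through $m$ during the radiation era, then afterwards $\langle h^2\rangle\le4(H/m)^{3/2}$. Equation (\ref{rhobound}) gives
\be
\frac{\rho'}{\rho_{\rm tot}}\le\frac{4\sigma(7+A)}{75}\,\frac{m^{5/2}}{M_p^2H^{1/2}} .
\ee
For $10^{-3}\le m/{\rm GeV}\le10^8$ this is below $10^{-17}(m/{\rm GeV})^{5/2}$ at the end of the radiation era. The contribution allowed by (\ref{zero2}) is smaller still. This confirms the conclusion of \cite{Fornal} for $m=10^{-3}$ GeV and $m=10^3$ GeV. The bound on $\rho'$ is unchanged if everything before the radiation era is replaced by any other admissible evolution with the same $H_0$.

The third mass, $m=10^9$ GeV, behaves differently. Here $H\ge70m$ during inflation and $H\le m/2$ afterwards. Consider the modes whose physical momenta at the end of inflation lie between $m/20$ and $m/4$. Their density at that time exceeds $2.6\times10^{-4}m^3$.

Follow such a mode from the moment when its physical momentum is $3m$. Before that moment $r\le\frac14\ln\frac{10}9$. Between that moment and the end of inflation,
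\[
\Delta\theta\le\tfrac2{70}(3+\ln60)<0.203,\qquad \Delta s\ge\tfrac12\ln17-\tfrac12\ln\tfrac{10}9>1.363 .
\]
The solution of (\ref{prufer}) that starts at $\varphi=0$ stays in $[0,\Delta\theta]$, so $\ln I$ grows by at least $\Delta s\cos\Delta\theta$. Equations (\ref{triangle}) and (\ref{freeze}) then give, at all later times,
\be
r\ge\tfrac12\,\Delta s\cos\Delta\theta-\tfrac14\ln\tfrac{10}9-\artanh\tfrac14>0.38 ,
\ee
and hence $N_k>0.15$. With the tabulated values, these modes alone carry $\rho>6\times10^{-37}\ {\rm GeV}^4$ at the end of the radiation era. This is as large as the assumed total energy density, so the created particles are not negligible. The result agrees with the mass scale known for gravitationally produced dark matter in infinite space \cite{Chung,KL}.

\section{Conclusions}

We have bounded gravitational particle creation on an arbitrary flat three-torus using only the null energy condition. The bound on each Bogoliubov coefficient is the best possible in terms of $Q$ and $\ell$. Summed over the nonzero modes, it limits the number and energy of the created particles for all masses and at all times.

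We found the exact maximum in two cases: for the zero mode at any mass, and for the total number in the limit $H/m\to0$. In the second case compactness matters, since recurrence of the discrete phases raises the optimal constant from $1/(512\pi)$ to about $2.74/(512\pi)$. Without the energy condition, the same recurrence allows an arbitrarily slow expansion to create an unlimited amount of energy.

We have not determined the exact maximum for the nonzero modes when $H$ is comparable to $m$, and the numerical constants in (\ref{Nbound}) and (\ref{rhobound}) are not optimal. Tori whose shape changes with time also remain to be treated.

\end{document}
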